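# A short proof of global existence and the inviscid limit for the Nernst–Planck–Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignatova and Shu proved three large-data results for the two-species Nernst–Planck–Euler system on $\mathbb T^2$: global weak solutions in $W^{1,r}$, global unique solutions in $H^3$, and the inviscid limit in $H^3$. We give a short proof of all three from textbook inequalities. It needs no vortex-method approximation, Moser iteration, Brezis–Gallouet inequality or Bona–Smith regularization. It also gives better bounds: the concentration gradients decay exponentially in $L^r$, and the velocity stays bounded in $W^{1,r}$.

## 1. Results

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with total measure normalized to $1$, consider

$$
\begin{aligned}
&\partial_tc_i+u\cdot\nabla c_i=D\operatorname{div}(\nabla c_i+z_ic_i\nabla\Phi),\qquad z_1=1,\quad z_2=-1,\\
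&-\varepsilon\Delta\Phi=\rho:=c_1-c_2,\\
&\partial_tu+u\cdot\nabla u+\nabla\Pi=\nu\Delta u-K\rho\nabla\Phi,\qquad \operatorname{div}u=0.
\end{aligned}\tag{1}
$$

Here $D,\varepsilon,K>0$ and $\nu\ge0$. The Nernst–Planck–Euler system is the case $\nu=0$.

Write $c=(c_1,c_2)$, $U=(c,u)$ and $\omega=\nabla^\perp\cdot u$. Call a datum $U_0=(c_0,u_0)$ *admissible* if $\operatorname{div}u_0=0$ and the two concentrations are nonnegative with the same mean $m$. Put
$$\theta_i=c_i-m,\qquad \|\theta\|_p^p=\|\theta_1\|_{L^p}^p+\|\theta_2\|_{L^p}^p .$$
Constants may always depend on $D,\varepsilon,K$. Those denoted $C$, $C_k$, $C_p$ or $\lambda_p$ never depend on $\nu$.

**Theorem 1 (weak solutions).** *Let $\nu\ge0$ and $2\le r<\infty$, and let $U_0\in W^{1,r}$ be admissible. Then (1) has a distributional solution $U\in C([0,\infty);L^2)$ with $U(0)=U_0$ and $c_i\ge0$. For all $t\ge0$ it satisfies:*

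- **(a)** *$\|\theta(t)\|_p\le e^{-\lambda_pt}\|\theta_0\|_p$ for $2\le p<\infty$, and $\|\nabla\Phi(t)\|_\infty\le C_pe^{-\lambda_pt}\|\theta_0\|_p$ for $2<p<\infty$;*
- **(b)** *$\|\nabla\theta(t)\|_2^2+\int_0^t\|\Delta\theta\|_2^2\,d\tau\le C\|\nabla\theta_0\|_2^2$;*
- **(c)** *$\|\nabla\theta(t)\|_r\le Ce^{-Dt/2}\|\nabla\theta_0\|_r$;*
- **(d)** *$\|u(t)\|_{W^{1,r}}\le C\big(\|u_0\|_{W^{1,r}}+\|\nabla\theta_0\|_2^2\big)$.*

*The constants $\lambda_p>0$ and $C_p$ are independent of the data. The constant $C$ depends only on $r$ and an upper bound for $\|c_0\|_2+\|u_0\|_{H^1}$.*

**Theorem 2 (strong solutions).** *Let $\nu\ge0$ and let $U_0\in H^3$ be admissible. Then (1) has a global solution with datum $U_0$ which, for every $T$, belongs to $L^\infty(0,T;H^3)$ and is unique in that class. It satisfies the conclusions of Theorem 1 for every $r$, and*

$$
e^{Dt}\|\theta(t)\|_{H^2}^2+\int_0^t\|\theta\|_{H^3}^2\,d\tau+\|\omega(t)\|_\infty\le C,\tag{2}
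$$

$$
\|U(t)\|_{H^3}^2+\int_0^t\|c\|_{H^4}^2\,d\tau\le\exp(Ce^{Ct}).\tag{3}
$$

*Here $C$ depends only on an upper bound for $\|U_0\|_{H^3}$.*

**Theorem 3 (inviscid limit).** *Let $U_0,U_0^\nu\in H^3$ be admissible, and let $U,U^\nu$ be the corresponding solutions with viscosities $0$ and $\nu$. For $0\le t\le T$,*

$$
\begin{aligned}
\|U^\nu(t)-U(t)\|_{H^1}&\le C\big(\|U_0^\nu-U_0\|_{H^1}+\nu t\big),\\
\|U^\nu(t)-U(t)\|_{H^2}&\le C\big(\|U_0^\nu-U_0\|_{H^2}+(\nu t)^{1/2}\big).
\end{aligned}\tag{4}
$$

*Here $C$ depends only on $T$ and an upper bound for the $H^3$ norms of the data. If $U_0^\nu\to U_0$ in $H^3$ as $\nu\to0$, then $U^\nu\to U$ in $L^\infty(0,T;H^3)$.*

### Relation to the original statements

The variables of [IS] are $\rho=\theta_1-\theta_2$ and $\sigma-\bar\sigma=\theta_1+\theta_2$. Thus Theorems 1, 2 and 3 contain Theorems 2.1, 3.1 and 4.1 of [IS], in the arXiv numbering. Bounds (c) and (d) are stronger than the originals, which allow exponential growth. Two details of the printed statements need comment.

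1. The constant in [IS, Theorem 2.1] must also depend on $\|\nabla c_0\|_r$, as one sees at $t=0$. Theorem 1 makes this dependence explicit.
2. The second line of [IS, (3.1)] is printed with right side $Ce^{Ce^t}$. The proof there arrives at $C+e^{Ce^{Ct}}$, so I read the inner $e^t$ as a misprint for $e^{Ct}$, which gives (3). I do not claim the literal exponent for the time integral in that line. Section 7 shows that its other terms are bounded uniformly in time.

### Previous work

To my knowledge, [IS] contains the only previous proofs of the $W^{1,r}$ existence theorem and of the $H^3$ inviscid limit.

For strong solutions, the simplest proof I know is that of Abdo, Lee and Wang [ALW, §3]. It covers arbitrarily many species with arbitrary valences and diffusivities, which we do not. It has nine steps, imports its basic $L^2$ bound from another paper, and refers to [IS] for the details of the $H^3$ velocity bound. Its bounds depend on the time interval.

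Earlier, Zhang and Yin treated the whole-space problem. They proved local well-posedness with an inviscid limit [ZY1], and global well-posedness in two dimensions [ZY2]. Du, Li, Ma and Pang [DLMP] obtained global strong solutions in bounded domains.

### What is new

The contribution is a shorter proof, together with the improved bounds it yields.

| Task | Earlier proofs | Here |
|---|---|---|
| Construct weak solutions | Vortex-method system with its own iteration and existence theory [IS] | Mollify the data only |
| $L^p$ decay | Bootstrap through $L^3$, then Moser iteration [IS] | One identity for all $p$ |
| $H^1$ and $H^2$ bounds for $c$ | Separate expansions and the Brezis–Gallouet inequality [IS] | One heat-equation estimate |
| $W^{1,r}$ bound for $c$ | Nonlinear $L^r$ energy estimate for the gradients [IS] | Duhamel's formula |
| Local existence, continuation, top-order bounds | Three energy estimates [ALW, Steps 1, 7, 8] | The single inequality (6) |
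| Inviscid limit in $H^3$ | A third family of nonlinear solutions and two $H^3$ difference estimates [IS] | Split one linear equation |

Several ideas are borrowed.

- The route to bounded vorticity through $L^2_tH^3_x$ control of $c$ is from [IS].
- The quadratic bound on the vorticity source in (10), and the estimate of $\nabla(u\cdot\nabla c)$ using only $\|u\|_{H^1}$, appear in [ALW, Steps 4–5].
- The sign in (9) is classical for power functions of the concentrations; see for example [KO], and [CIL] for a maximum principle. The case $p=2$ is the starting point of [IS].
- The proof of (4) is the usual one for the Euler equations; see [M].
- Deducing top-norm convergence from linear theory with frozen coefficients goes back to Kato [K].

## 2. Notation and standard inequalities

For integer $k\ge0$, let $\langle f,g\rangle_k=\sum_{|\alpha|\le k}\int\partial^\alpha f\cdot\partial^\alpha g$ be the $H^k$ inner product. For mean-zero $f$ and real $s$, put $|f|_s=\|(-\Delta)^{s/2}f\|_2$. This is equivalent to the $H^s$ norm, and it is nondecreasing and log-convex in $s$.

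Let $\mathbb P$ be the Leray projection, $P_N$ the projection onto frequencies $|n|\le N$, and $Q_N=I-P_N$.

We use the following standard facts (see [MB], [BCD]). In them $u$ is divergence free, with mean $\bar u$ and vorticity $\omega$.

**(S) Sobolev and elliptic estimates.** We have $H^{1-2/q}\subset L^q$ for $2\le q<\infty$, and $W^{1,q}\subset L^\infty$ for $q>2$. For $p>2$ and $1<q<\infty$,
$$\|\nabla\Phi\|_\infty\le C_p\|\rho\|_p,\qquad \|\nabla\Phi\|_{H^{k+1}}\le C\|\rho\|_{H^k},\qquad \|u\|_{W^{1,q}}\le C_q(|\bar u|+\|\omega\|_q).$$

**(P) Products.**
$$\|fg\|_{H^k}\le C_k\big(\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k}\big),\qquad \|fg\|_{H^k}\le C\|f\|_{H^2}\|g\|_{H^k}\quad(k\le2).$$

**(T) Transport.**
$$|\langle u\cdot\nabla u,u\rangle_k|\le C_k\|\nabla u\|_\infty\|u\|_{H^k}^2,\qquad |\langle u\cdot\nabla f,f\rangle_k|\le C\|u\|_{H^3}\|f\|_{H^k}^2\quad(k\le3).$$
In the second inequality, the term with no derivative on $u$ integrates to zero. The terms with one, two or three derivatives on $u$ are bounded in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ respectively.

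**(L) The logarithmic inequality of [BKM].**
$$\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|u\|_{H^3}).$$

**(H) Heat smoothing.** For mean-zero $f$ and $a\ge0$, Plancherel's theorem gives
$$|e^{Dt\Delta}f|_{s+a}\le C_a\,t^{-a/2}e^{-3Dt/4}|f|_s .$$

Finally, introduce the total drift $b_i=u-Dz_i\nabla\Phi$. System (1) becomes

$$
\partial_tc_i=D\Delta c_i-\operatorname{div}(b_ic_i),\qquad
\partial_tu=\nu\Delta u-\mathbb P(u\cdot\nabla u+K\rho\nabla\Phi).\tag{5}
$$

The means of the $c_i$ are conserved. So is $\bar u$, because $\int\rho\nabla\Phi=-\varepsilon\int\Delta\Phi\,\nabla\Phi=0$.

## 3. Local smooth solutions

**Lemma 1.** *A smooth admissible datum has a smooth solution on an interval $[0,T_0]$, where $T_0>0$ depends only on an upper bound for $\|U_0\|_{H^3}$. Every smooth solution with admissible datum has $c_i\ge0$ and satisfies, for $k\ge3$,*

$$
\frac d{dt}\|U\|_{H^k}^2+D\|c\|_{H^{k+1}}^2\le C_k\big(1+\|U\|_\infty^2+\|\nabla u\|_\infty\big)\|U\|_{H^k}^2.\tag{6}
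$$

*Proof.* By (S) and (P), the products $b_ic_i$ and $\rho\nabla\Phi$ have $H^k$ norm at most $C\|U\|_\infty\|U\|_{H^k}$. Pair (5) with $U$ in $H^k$ and use (T):
$$
\frac12\frac d{dt}\|U\|_{H^k}^2+D\|\nabla c\|_{H^k}^2
\le C\|U\|_\infty\|U\|_{H^k}\big(\|\nabla c\|_{H^k}+\|u\|_{H^k}\big)+C\|\nabla u\|_\infty\|u\|_{H^k}^2 .
$$
Young's inequality gives (6). No sign condition on $c$ was used.

Now apply $P_N$ to the datum and to the right sides of (5). This gives an ODE on a finite-dimensional space of trigonometric polynomials, which preserves the means and the condition $\operatorname{div}u=0$. Its solutions satisfy (6), since $P_N$ is an orthogonal projection in each $H^k$.

For $y=\|U\|_{H^3}^2$, inequality (6) gives $y'\le C(1+y)y$. Hence $y$ is bounded, uniformly in $N$, on an interval $[0,T_0]$ of the stated kind. On that same interval, (6) then bounds every $H^k$ norm, and the equation bounds the time derivatives. By Arzelà–Ascoli, a subsequence converges to a smooth solution.

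For any smooth solution, $c_i$ solves the linear equation
$$\partial_tc_i+b_i\cdot\nabla c_i+(\operatorname{div}b_i)c_i=D\Delta c_i$$
with smooth coefficients. The maximum principle gives $c_i\ge0$. ∎

## 4. Bounds that are uniform in time

In this section $U$ is a smooth solution with admissible datum. No constant depends on the length of its interval of existence.

### 4.1. Decay in $L^p$

**Lemma 2.** *Estimate (a) holds. Moreover,*

$$
\|\theta(t)\|_2\le e^{-Dt}\|\theta_0\|_2,\qquad 2D\int_0^t\|\nabla\theta\|_2^2\,d\tau\le\|\theta_0\|_2^2.\tag{7}
$$

*Proof.* We first recall a known form of Poincaré's inequality. For mean-zero $f$ and $2\le p<\infty$,

$$
\|f\|_p^p\le C_p\int|f|^{p-2}|\nabla f|^2.\tag{8}
$$

To see this, put $h=|f|^{p/2-1}f$. Then
$$|f(x)-f(y)|^{p/2}\le2^{p/2-1}|h(x)-h(y)|.$$
This follows from superadditivity of $s\mapsto s^{p/2}$ when $f(x)$ and $f(y)$ have the same sign, and from convexity otherwise. Jensen's inequality and the usual Poincaré inequality now give
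$$\|f\|_p^p\le\iint|f(x)-f(y)|^p\le2^{p-2}\iint|h(x)-h(y)|^2\le2^{p-1}\|\nabla h\|_2^2,$$
which is (8).

Let $H(s)=|s-m|^p$ and $G(s)=\int_0^s\xi H''(\xi)\,d\xi$. The function $G$ is nondecreasing on $[0,\infty)$. Multiply the equation for $c_i$ by $H'(c_i)$ and integrate. The term containing $u$ vanishes, and the electric term equals
$$-Dz_i\int\nabla G(c_i)\cdot\nabla\Phi=-\frac{Dz_i}{\varepsilon}\int\rho\,G(c_i).$$
Summing over $i$ and using $c_i\ge0$, we get

$$
\frac d{dt}\|\theta\|_p^p+Dp(p-1)\sum_i\int|\theta_i|^{p-2}|\nabla\theta_i|^2
=-\frac D\varepsilon\int(c_1-c_2)\big(G(c_1)-G(c_2)\big)\le0.\tag{9}
$$

With (8), this gives $\|\theta(t)\|_p\le e^{-\lambda_pt}\|\theta_0\|_p$. The bound on $\nabla\Phi$ follows from (S). Taking $p=2$ and using $\|\theta\|_2\le\|\nabla\theta\|_2$ gives (7). ∎

### 4.2. The drift is bounded in $H^1$

The vorticity solves
$$\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=g:=-K\nabla^\perp\rho\cdot\nabla\Phi .$$
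Since $\|\nabla\Phi\|_\infty\le C\|\rho\|_4\le C\|\nabla\theta\|_2$, we have $\|g\|_q\le C\|\nabla\theta\|_q^2$, uniformly in $q\ge2$. Testing with $|\omega|^{q-2}\omega$, and letting $q\to\infty$ for the endpoint, gives

$$
\|\omega(t)\|_q\le\|\omega_0\|_q+C\int_0^t\|\nabla\theta\|_q^2\,d\tau,\qquad 2\le q\le\infty.\tag{10}
$$

For $q=2$ the integral is controlled by (7). Therefore, by (S),

$$
\|b_i(t)\|_{H^1}+\|c(t)\|_2\le C.\tag{11}
$$

Here and in Lemma 3, $C$ depends on the data only through an upper bound for $\|c_0\|_2+\|u_0\|_{H^1}$.

### 4.3. The concentrations solve a perturbed heat equation

Write the first equation of (5) as
$$\partial_t\theta-D\Delta\theta=F,\qquad F_i=-\operatorname{div}(b_ic_i)=-b_i\cdot\nabla\theta_i-\frac{Dz_i}\varepsilon c_i\rho .$$
Both $\theta$ and $F$ have mean zero. Duhamel's formula reads

$$
\theta(t)=e^{Dt\Delta}\theta_0+w(t),\qquad w(t)=\int_0^te^{D(t-\tau)\Delta}F(\tau)\,d\tau.\tag{12}
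$$

The point of (11) is that it makes $F$ a lower-order term with a linear bound in $\theta$.

**Lemma 3.** *For $k=1,2$,*

$$
e^{Dt}|\theta(t)|_k^2+\int_0^t|\theta|_{k+1}^2\,d\tau\le C|\theta_0|_k^2.\tag{13}
$$

*Estimate (c) also holds.*

*Proof.* Hölder's inequality gives
$$
\begin{aligned}
\|F_i\|_2&\le\|b_i\|_4\|\nabla\theta_i\|_4+C\|c\|_2\|\theta\|_\infty,\\
\|\nabla F_i\|_2&\le\|b_i\|_4\|\nabla^2\theta_i\|_4+C\big(\|\nabla b_i\|_2+\|c\|_2\big)\|\nabla\theta\|_\infty .
\end{aligned}
$$
By (11) and the embeddings $H^{k+1/2}\subset W^{k,4}\subset W^{k-1,\infty}$,

$$
|F|_{k-1}\le C|\theta|_{k+1/2},\qquad k=1,2.\tag{14}
$$

Test the heat equation with $(-\Delta)^k\theta$ and interpolate. With $\alpha=1/(2k+2)$,
$$\frac12\frac d{dt}|\theta|_k^2+D|\theta|_{k+1}^2\le|F|_{k-1}|\theta|_{k+1}\le C|\theta|_0^{\alpha}|\theta|_{k+1}^{2-\alpha}.$$
Young's inequality and (7) yield
$$\frac d{dt}|\theta|_k^2+D|\theta|_{k+1}^2\le Ce^{-2Dt}|\theta_0|_0^2 .$$
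Integrating in time bounds the integral in (13). Using $|\theta|_{k+1}\ge|\theta|_k$ and the integrating factor $e^{Dt}$ bounds the other term.

To prove (c), define $q$ by $\frac1q=\frac12+\frac1{2r}$. By duality from (S), $L^q\subset H^{-1/r}$. Hence, by (11) and (13),
$$|F_i|_{-1/r}\le C\big(\|b_i\|_{2r}\|\nabla\theta_i\|_2+\|c_i\|_2\|\rho\|_{2r}\big)\le C|\theta|_1\le Ce^{-Dt/2}|\theta_0|_1 .$$
Apply (H) with $a=2-1/r$:
$$
\|\nabla w(t)\|_r\le C|w(t)|_{2-2/r}\le C|\theta_0|_1\int_0^t(t-\tau)^{-1+\frac1{2r}}e^{-3D(t-\tau)/4}e^{-D\tau/2}\,d\tau\le Ce^{-Dt/2}|\theta_0|_1 .
$$
For the free term in (12), we have $\|\nabla e^{Dt\Delta}\theta_0\|_r\le\|\nabla\theta_0\|_r$ for all $t$. For $t\ge1$ this norm is also at most $C|e^{Dt\Delta}\theta_0|_2\le Ce^{-3Dt/4}|\theta_0|_1$. Since $|\theta_0|_1\le C\|\nabla\theta_0\|_r$, estimate (c) follows. ∎

## 5. Existence in Theorems 1 and 2

**Smooth data.** Lemmas 2 and 3 give (a), (b) and (c).

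Take $q=r$ in (10). Since $\|\nabla\theta\|_r\le C|\theta|_2$, estimate (13) with $k=1$ and (S) give (d).

Take $q=\infty$ in (10). Since $\|\nabla\theta\|_\infty\le C|\theta|_3$, estimate (13) with $k=2$ gives (2).

By (2) and (S), $\|U\|_\infty\le C$, where $C$ now depends on an upper bound for $\|U_0\|_{H^3}$. Set
$$Y(t)=e+\|U(t)\|_{H^3}^2+D\int_0^t\|c\|_{H^4}^2\,d\tau .$$
Then (6), (2) and (L) give $Y'\le CY\log Y$, which proves (3). In particular, up to any finite time, Lemma 1 can be reapplied with a fixed time step. The smooth solution is therefore global.

**General data.** Fix $\nu$, and mollify $U_0$ with nonnegative kernels of integral one. This preserves admissibility and does not increase any norm of the data used above. Let $U^n$ be the corresponding global smooth solutions.

By (a), (b) and (d), the sequence $U^n$ is bounded in $L^\infty(0,\infty;H^1)$. Products of two $H^1$ functions lie in $L^2$, so (5) bounds $\partial_tU^n$ in $L^\infty(0,\infty;H^{-1})$. By interpolation, the $U^n$ are uniformly $\frac12$-Hölder in time with values in $L^2$. By Rellich's theorem and Arzelà–Ascoli, a subsequence converges to some $U$ in $C([0,T];L^2)$ for every $T$.

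The products $b_i^nc_i^n$, $u^n\otimes u^n$ and $\rho^n\nabla\Phi^n$ then converge in $C([0,T];L^1)$. So $U$ solves (5), and hence (1), in distributions, with $U(0)=U_0$ and $c_i\ge0$.

The bounds (a)–(d) pass to the limit by lower semicontinuity of norms and Fatou's lemma. So do (2) and (3) when $U_0\in H^3$. This proves Theorem 1, and all of Theorem 2 except uniqueness. ∎

## 6. Uniqueness and the inviscid limit

In this section $0\le t\le T$. Constants depend on $T$ and on upper bounds for the $L^\infty(0,T;H^3)$ norms of the solutions. For the solutions constructed above, (3) controls these norms in terms of the data.

### 6.1. Uniqueness and the rates (4)

Let $U,\tilde U\in L^\infty(0,T;H^3)$ solve (1) with viscosities $\mu$ and $\nu$ respectively, where $0\le\mu\le\nu$. Their difference $V=\tilde U-U=(d,v)$ satisfies
$$\partial_td_i-D\Delta d_i=-\operatorname{div}A_i,\qquad \partial_tv-\nu\Delta v+\mathbb P(\tilde u\cdot\nabla v)=(\nu-\mu)\Delta u-\mathbb PB,$$
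where
$$A_i=\tilde b_i\tilde c_i-b_ic_i,\qquad B=v\cdot\nabla u+K(\tilde\rho\nabla\tilde\Phi-\rho\nabla\Phi).$$

Let $k\in\{1,2\}$. Each of $A_i$ and $B$ is a sum of products in which one factor is bounded in $H^2$ and the other has $H^k$ norm at most $C\|V\|_{H^k}$. By (P),
$$\|A_i\|_{H^k}+\|B\|_{H^k}\le C\|V\|_{H^k}.$$

We may pair the equations with $V$ in $H^k$, because $V\in L^\infty_tH^3$ and $\partial_tV\in L^\infty_tH^1$. Absorb $\langle A_i,\nabla d_i\rangle_k$ into the dissipation by Young's inequality, and use (T). This gives
$$\frac d{dt}\|V\|_{H^k}^2\le C\|V\|_{H^k}^2+2(\nu-\mu)\,|\langle\nabla u,\nabla v\rangle_k| .$$

For $k=1$, the last pairing is at most $\|\Delta u\|_{H^1}\|v\|_{H^1}\le C\|V\|_{H^1}$. For $k=2$, it is at most $C\|u\|_{H^3}\|v\|_{H^3}\le C$. Grönwall's inequality gives
$$\|V(t)\|_{H^1}\le C\big(\|V(0)\|_{H^1}+(\nu-\mu)t\big),\qquad \|V(t)\|_{H^2}^2\le C\big(\|V(0)\|_{H^2}^2+(\nu-\mu)t\big).$$
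Taking $\mu=\nu$ proves uniqueness and completes Theorem 2. Taking $\mu=0$ proves (4).

### 6.2. Convergence in $H^3$

It remains to show that high frequencies are uniformly small. We need to control the vorticity only in $H^2$, whereas transport by an $H^3$ velocity preserves $H^3$. This spare derivative is enough.

**Lemma 4.** *For all $\nu\ge0$ and $N\ge1$, the solution of Theorem 2 satisfies*
$$\sup_{t\le T}\|Q_NU(t)\|_{H^3}\le C\big(\|Q_{\sqrt N}U_0\|_{H^3}+N^{-1/2}\big),$$
*where $C$ depends only on $T$ and an upper bound for $\|U_0\|_{H^3}$.*

*Proof.* Mollifying the datum does not increase the right side. By the construction in Section 5, we may therefore assume that $U$ is smooth.

*Concentrations.* By (3) and (P), $|F_i|_2\le C\|b_ic_i\|_{H^3}\le C$. Thus (H) with $a=3/2$ gives $|w|_{7/2}\le C$ in (12). Hence
$$\|Q_Nc(t)\|_{H^3}\le\|Q_Nc_0\|_{H^3}+CN^{-1/2}.$$

*Velocity.* Keep $u$ fixed, and consider the linear operator $\mathcal L=\partial_t+u\cdot\nabla-\nu\Delta$, which has smooth coefficients. By (T) and Grönwall's inequality, every smooth $f$ satisfies
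$$\|f(t)\|_{H^k}\le C\Big(\|f(0)\|_{H^k}+\int_0^T\|\mathcal Lf\|_{H^k}\,d\tau\Big),\qquad k=2,3.$$
Split $\omega=\omega^\sharp+\omega^\flat$, where
$$\mathcal L\omega^\sharp=0,\quad\omega^\sharp(0)=Q_{\sqrt N}\,\omega_0,\qquad\qquad \mathcal L\omega^\flat=g,\quad\omega^\flat(0)=P_{\sqrt N}\,\omega_0 .$$
By (P), $\|g\|_{H^3}\le C\|c\|_{H^4}^2$, and the time integral of this is bounded by (3). Use $k=2$ for $\omega^\sharp$ and $k=3$ for $\omega^\flat$:
$$\|\omega^\sharp(t)\|_{H^2}\le C\|Q_{\sqrt N}u_0\|_{H^3},\qquad\|\omega^\flat(t)\|_{H^3}\le C\sqrt N .$$
The lemma follows, because
$$\|Q_Nu\|_{H^3}\le C\|Q_N\omega\|_{H^2}\le C\|\omega^\sharp\|_{H^2}+CN^{-1}\|\omega^\flat\|_{H^3}.\qquad∎$$

Now suppose $U_0^\nu\to U_0$ in $H^3$. For each $N\ge1$,
$$\|U^\nu-U\|_{H^3}\le CN\|U^\nu-U\|_{H^2}+\|Q_NU^\nu\|_{H^3}+\|Q_NU\|_{H^3}.$$
By (4) and Lemma 4,
$$\limsup_{\nu\to0}\ \sup_{t\le T}\|U^\nu(t)-U(t)\|_{H^3}\le C\big(\|Q_{\sqrt N}U_0\|_{H^3}+N^{-1/2}\big).$$
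Letting $N\to\infty$ completes the proof of Theorem 3. ∎

## 7. A complement: the concentrations stay bounded in $H^3$

This section is not needed for Theorems 1–3. It improves the double-exponential bound on $\|c(t)\|_{H^3}$ in [IS, (3.1)] to a constant.

**Proposition.** *For $\nu=0$, the solution of Theorem 2 satisfies $\sup_{t\ge0}\|c(t)\|_{H^3}\le C$, where $C$ depends only on an upper bound for $\|U_0\|_{H^3}$.*

*Proof.* As before, we may assume that $U$ is smooth. Put $\eta=\partial_t\theta=D\Delta\theta+F$. By (2) and (14), $|\eta|_0\le C$ and $|\eta|_1\le C|\theta|_3$.

By (2), (S) and (5), the functions $b_i$ and $c_i$ are bounded in $L^\infty$, and $\partial_tb_i$ is bounded in $L^2$, uniformly in time. Differentiating the formula for $F$ in time therefore gives
$$\|\partial_tF\|_2\le C\big(\|\nabla\theta\|_\infty+|\eta|_1\big)\le C|\theta|_3 .$$
Test $\partial_t\eta-D\Delta\eta=\partial_tF$ with $-\Delta\eta$ to get $\frac d{dt}|\eta|_1^2\le C|\theta|_3^2$. The right side is integrable on $(0,\infty)$ by (2), so $|\eta|_1\le C$. Finally, by (14), interpolation and (2),
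$$D|\theta|_3\le|\eta|_1+|F|_1\le C+C|\theta|_3^{1/2},$$
which bounds $|\theta|_3$. ∎

## References

[ALW] E. Abdo, F.-N. Lee, W. Wang, *On the global well-posedness and Gevrey regularity of some electrodiffusion models*, arXiv:2211.07686.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BKM] J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.

[CIL] P. Constantin, M. Ignatova, F.-N. Lee, *Interior electroneutrality in Nernst–Planck–Navier–Stokes systems*, arXiv:2011.15057.

[DLMP] D. Du, J. Li, Y. Ma, R. Pang, *Global solutions to the Nernst–Planck–Euler system on bounded domain*, arXiv:2212.12761.

[IS] M. Ignatova, J. Shu, *Global solutions of the Nernst–Planck–Euler equations*, SIAM J. Math. Anal. 53 (2021); arXiv:2101.03199.

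[K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975, 25–70.

[KO] M. Kurokiba, T. Ogawa, *Well-posedness for the drift-diffusion system in $L^p$ arising from the semiconductor device simulation*, J. Math. Anal. Appl. 342 (2008), 1052–1067.

[M] N. Masmoudi, *Remarks about the inviscid limit of the Navier–Stokes system*, Comm. Math. Phys. 270 (2007), 777–788.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[ZY1] Z. Zhang, Z. Yin, *Well-posedness for the Euler–Nernst–Planck–Poisson system in Besov spaces*, arXiv:1406.3694.

[ZY2] Z. Zhang, Z. Yin, *Global well-posedness for Euler–Nernst–Planck–Poisson system in dimension two*, arXiv:1407.2344.
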